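\documentclass[12pt]{amsart}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, mathrsfs, bm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\newtheorem{example}[lemma]{Example}
\begin{document}

\title[Effective degree bounds for secant varieties]{Effective degree
  bounds for secant varieties of Veronese embeddings}
\author{Claude}
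\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Sam states that, in characteristic zero, the ideal of
  the $r$-th secant variety of a Veronese variety is generated in
  degrees bounded by a function of $r$ alone.  Its proof gives no
  estimate for this function.  We show that it is at most doubly
  exponential in a power of $r$.  More generally, for any subvariety
  $X$ of a product of projective spaces, we bound the
  Castelnuovo-Mumford regularity and the degrees in a Gr\"obner basis
  for the secant varieties of all Segre-Veronese embeddings of $X$.
  The bound is explicit, independent of the multidegree of the
  embedding, and polynomial in the degree of $X$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The equations of higher secant varieties are hard to find, and one
rarely knows even the degrees in which to look for them.  For a variety
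$X \subseteq \PP^{n-1}$, consider the $r$-th secant variety of its
$d$-th Veronese embedding, that is, the closure of the union of the
linear spaces spanned by $r$ of its points.  When $X = \PP^{n-1}$, this
is the variety of symmetric tensors of order $d$ and symmetric border
rank at most $r$.  Sam proves in \cite{SamI} that there is a number
$C_{X}(r)$ such that, for every $d$, the ideal of this variety is
generated in degrees at most $C_{X}(r)$.  Moreover, a single number
$C(r)$ serves for all projective spaces.  We take both numbers to be as
small as possible.  The same paper treats subvarieties of products of
projective spaces, and \cite{SamII} obtains a bound independent of $d$
for each module of higher syzygies.  A set-theoretic analogue for Segre
varieties appears in \cite{DraismaKuttler}.

Sam's arguments rest on Higman's Lemma and yield no estimates.  The
introduction to \cite{SamI} raises the problem of controlling the
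growth of $C_{X}(r)$ and $C(r)$, and asks whether it is polynomial or
exponential.  Explicit information is available in special cases.  We
have $C(1) = 2$, and $C(2) = 3$ by \cite{Kanev}.  For smooth curves of
large degree, \cite{EinNiuPark} determines the degrees of the
generators and the regularity.  Recent effective results on secant
varieties in higher dimensions appear in \cite{ChoiPark, Lacini}.  In
general, \cite{BuczynskaBuczynski} shows that the catalecticant minors
of degree $r+1$ do not suffice, even set-theoretically.  The standard
degree bounds from elimination theory grow with $d$, and we are not
aware of any explicit upper bound on $C(r)$ valid for all $r$.  The
purpose of this paper is to supply one.

We work in the multigraded setting.  Let $A := \Bbbk[x_{1}, \dotsc,
x_{n}]$ be the $\ZZ^{\ell}$-graded coordinate ring of $\PP^{n_{1}}
\times \dotsb \times \PP^{n_{\ell}}$, where each $n_{g} \geq 1$ and $n
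= (n_{1}+1) + \dotsb + (n_{\ell}+1)$.  Fix a subvariety $X$ of this
product and an integer $r \geq 1$.  For $\bd \in \NN^{\ell}$, the
polynomial ring $S^{\bd} := \Sym^{\bullet} A_{\bd}$ has one variable
$z_{\alpha}$ for each monomial $x^{\alpha}$ of degree $\bd$.  These
monomials define a morphism $X \to \PP(A_{\bd}^{*})$, and we write
$I^{\bd} \subset S^{\bd}$ for the ideal of the $r$-th secant variety of
its image.

\begin{theorem}
  \label{thm:main}
  Let $e$ be the degree of $X$ in the Segre embedding.  For every $\bd
  \in \NN^{\ell}$, the ideal $I^{\bd}$ has a monomial initial ideal, in
  the coordinates $z_{\alpha}$, whose Castelnuovo-Mumford regularity is
  at most
  \[
  (2e)^{(8r)^{9rn^{2}}} \, .
  \]
  In particular, this number bounds the regularity of $I^{\bd}$ and the
  degrees in a Gr\"obner basis for $I^{\bd}$.
\end{theorem}

Besides being explicit, this strengthens the statements in \cite{SamI,
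  SamII} for varieties in three ways.  It controls the whole free
resolution at once, it applies to a Gr\"obner basis, and it depends on
$X$ only through $n$ and $e$.  For symmetric tensors, the dependence on
$n$ can be removed.

\begin{corollary}
  \label{cor:veronese}
  For every $r \geq 1$, we have $C(r) \leq 2^{(8r)^{9r(r+1)^{2}}}$.
\end{corollary}

Thus, $C(r)$ is at most doubly exponential in a power of $r$.  We do
not decide whether a singly exponential bound holds for $C(r)$, or for
$C_{X}(r)$ with $X$ fixed.  However, the double exponential in
Theorem~\ref{thm:main} cannot be avoided as $n$ grows; see
Example~\ref{exa:prime}.  There is a similar estimate for the syzygies
of partially symmetric tensors.

\begin{corollary}
  \label{cor:segre}
  Let $X = \PP^{n_{1}} \times \dotsb \times \PP^{n_{\ell}}$ and let $i
  \geq 1$.  For all $n_{1}, \dotsc, n_{\ell}$ and all $\bd$, the module
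  $\Tor_{i}^{S^{\bd}}(S^{\bd}/I^{\bd}, \Bbbk)$ vanishes in degrees
  greater than $2^{(8r)^{10r\ell^{2}(r+i)^{2}}}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses the product from \cite{SamI}
that links the ideals $I^{\bd}$ for different $\bd$, but it does not
use Sam's noetherianity theorems.  In \S\ref{sec:orthants}, we choose a
monomial order for which the standard monomials of all the $I^{\bd}$
lie in finitely many copies of $\NN^{k}$, each of which meets the
initial ideals in an upper set.  To locate the minimal elements of
these sets, we would like to know the Hilbert function of
$S^{\bd}/I^{\bd}$.  This function is out of reach.  In
\S\ref{sec:module}, we therefore embed $S^{\bd}/I^{\bd}$ in a module
that is generated in degree zero and whose Hilbert function is an Euler
characteristic.  A counting argument then bounds all the components of
the resulting initial submodule simultaneously.  Bounding Gr\"obner
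bases by comparing a decomposition into orthants with a known Hilbert
function goes back to \cite{Dube}; see \cite{MaclaganSmith} for related
multigraded bounds.

\begin{conventions}
  The ground field $\Bbbk$ is algebraically closed of characteristic
  zero, varieties are reduced and irreducible, and $0 \in \NN$.  The
  sum of the entries of a vector $u$ is $|u|$.  Since $I^{\bd}$ is
  generated by linear forms when $X$ is a point, we assume $\dim X \geq
  1$.  Throughout, we set
  \[
  w := rn \, , \qquad s := (4r)^{n} \, , \qquad \nu := (8r)^{n} \, .
  \]
  As $n \geq 2\ell \geq 2$, we have $\nu \geq 64$, $\nu \geq 8w$ and
  $\nu \geq (n+1)s$.
\end{conventions}

\section{Initial Ideals and Orthants}
\label{sec:orthants}

This section contains the combinatorial part of the argument.  For $a
\in \ZZ^{m}$, let $a^{\downarrow}$ be its weakly decreasing
rearrangement.  For all $a, b \in \ZZ^{m}$, we have
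\begin{equation} \tag{$\dagger$}
  (a+b)^{\downarrow} \leq_{\mathrm{lex}} a^{\downarrow} +
  b^{\downarrow} \, ,
\end{equation}
with equality if and only if a single permutation sorts both $a$ and
$b$.  Indeed, each partial sum on the left is at most the corresponding
partial sum on the right.  If equality holds, then comparing sums of
squares gives $a \cdot b = a^{\downarrow} \cdot b^{\downarrow}$, and
the rearrangement inequality rules out any pair of indices with $a_{j}
< a_{j'}$ and $b_{j} > b_{j'}$.

Given a monomial $\mu = z_{\alpha_{1}} \dotsm z_{\alpha_{m}}$ in
$S^{\bd}$ and $1 \leq k \leq n$, set $\lambda^{k}(\mu) := (\alpha_{1k},
\dotsc, \alpha_{mk})^{\downarrow}$, and let $\Lambda(\mu)$ be the
concatenation of $\lambda^{1}(\mu), \dotsc, \lambda^{n}(\mu)$.  We
compare monomials first by degree and then lexicographically by
$\Lambda$.  To break ties, we list $\alpha_{1}, \dotsc, \alpha_{m}$ in
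decreasing lexicographic order and compare these lists
lexicographically.  A lexicographic comparison of two decreasing lists
of the same length is decided by the largest entry whose multiplicities
differ.  Hence, this rule defines a monomial order $\prec$ on
$S^{\bd}$, and we use it for all initial ideals.  Sorting the exponents
of each $x_{k}$ separately is a device from the theory of
multisymmetric functions; compare \cite{GarsiaGessel}.

Let $\beta = (\beta_{1}, \dotsc, \beta_{m})$ be a list of exponent
vectors such that all the $x^{\beta_{j}}$ have the same degree $\bd'$.
Following \S3 of \cite{SamI}, define a linear map $S^{\bd}_{m} \to
S^{\bd+\bd'}_{m}$ by
\[
\beta * (z_{\alpha_{1}} \dotsm z_{\alpha_{m}}) := \sum_{\sigma \in
  \mathfrak{S}_{m}} z_{\alpha_{1} + \beta_{\sigma(1)}} \dotsm
z_{\alpha_{m} + \beta_{\sigma(m)}} \, .
\]
We say that $\beta$ is \emph{compatible} with $\mu = z_{\alpha_{1}}
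\dotsm z_{\alpha_{m}}$ if $\alpha_{jk} \leq \alpha_{j'k}$ implies
$\beta_{jk} \leq \beta_{j'k}$ for all $j$, $j'$ and $k$.  In this case,
we write $\mu + \beta := z_{\alpha_{1} + \beta_{1}} \dotsm
z_{\alpha_{m} + \beta_{m}}$.

\begin{lemma}
  \label{lem:shift}
  If $f \in S^{\bd}_{m}$ has leading monomial $\mu$ and $\beta$ is
  compatible with $\mu$, then $\beta * f$ has leading monomial $\mu +
  \beta$.
\end{lemma}

\begin{proof}
  Compatibility means that $\beta_{jk} = g_{k}(\alpha_{jk})$, where
  $g_{k}$ is a weakly increasing function on the set of entries of
  $\lambda^{k}(\mu)$.  Let $\eta = z_{\gamma_{1}} \dotsm
  z_{\gamma_{m}}$ be a monomial of $f$ and let $\eta' = \prod_{j}
  z_{\gamma_{j} + \beta_{\sigma(j)}}$ be a monomial of $\beta * \eta$.
  Writing $\Lambda(\beta)$ for $\Lambda(z_{\beta_{1}} \dotsm
  z_{\beta_{m}})$, we obtain from $(\dagger)$ that
  \[
  \Lambda(\eta') \leq_{\mathrm{lex}} \Lambda(\eta) + \Lambda(\beta)
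  \leq_{\mathrm{lex}} \Lambda(\mu) + \Lambda(\beta) = \Lambda(\mu +
  \beta) \, .
  \]
  If either inequality is strict, then $\eta' \prec \mu + \beta$.
  Otherwise $\Lambda(\eta) = \Lambda(\mu)$ and, for each $k$, one
  permutation sorts both $(\gamma_{jk})_{j}$ and
  $(\beta_{\sigma(j)k})_{j}$.  It follows that $\beta_{\sigma(j)k} =
  g_{k}(\gamma_{jk})$ for all $j$ and $k$.  Thus, $\eta'$ and $\mu +
  \beta$ are obtained from $\eta$ and $\mu$ by applying the map $\gamma
  \mapsto \bigl( \gamma_{k} + g_{k}(\gamma_{k}) \bigr)_{k}$ to every
  subscript.  This map acts on each coordinate by a strictly increasing
  function, so it preserves the rule for breaking ties.  Therefore
  $\eta' \preceq \mu + \beta$, with equality only if $\eta = \mu$.
  Finally, the coefficient of $\mu + \beta$ in $\beta * \mu$ is a
  positive integer, which is nonzero in $\Bbbk$.
\end{proof}

The next lemma uses leading terms of catalecticant minors, as in
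\cite{Conca, SturmfelsSullivant}.

\begin{lemma}
  \label{lem:minors}
  A monomial in $S^{\bd}$ that involves more than $s$ distinct
  variables is divisible by a squarefree monomial in $\init(I^{\bd})$.
\end{lemma}

\begin{proof}
  The indices $1, \dotsc, n$ fall into $\ell$ blocks, one for each
  factor $\PP^{n_{g}}$.  The \emph{pivot} of an exponent vector
  $\alpha$ in a block is the last index $l$ of that block with
  $\alpha_{l} \geq r$, or the first index of the block if there is no
  such $l$.  There are at most $2^{n}$ possible lists of pivots, so the
  given monomial involves more than $(2r)^{n}$ variables $z_{\alpha}$
  with the same pivots.  Since the degree of $x^{\alpha}$ is fixed,
  $\alpha$ is determined by its coordinates away from the pivots.
  Hence, some coordinate $k$ that is not a pivot takes more than $2r$
  values on these vectors.  Coordinates that follow the pivot in their
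  block are less than $r$, so $k$ precedes the pivot $l$ of its block.
  We can therefore select $\alpha_{0}, \dotsc, \alpha_{r}$ among these
  vectors with $\alpha_{il} \geq r$ and $\alpha_{i+1,k} \geq
  \alpha_{ik} + 2$.

  Define $a_{i} \in \NN^{n}$ by $x^{a_{i}} = x_{k}^{i} x_{l}^{r-i}$ and
  set $b_{i} := \alpha_{i} - a_{i} \in \NN^{n}$.  The matrix $(z_{b_{i}
    + a_{j}})_{0 \leq i,j \leq r}$ has rank at most one on the image of
  $X$, so its determinant lies in $I^{\bd}$.  All terms of the
  determinant have the same $\lambda^{1}, \dotsc, \lambda^{k-1}$.  Both
  $a_{ik}$ and $b_{ik}$ increase strictly with $i$, so $(\dagger)$
  shows that the diagonal term is the only one with the largest
  $\lambda^{k}$.  Thus, $z_{\alpha_{0}} \dotsm z_{\alpha_{r}} \in
  \init(I^{\bd})$.
\end{proof}

Let $\mathcal{M}$ be the set of nonconstant monomials, in all of the
rings $S^{\bd}$, that involve at most $s$ distinct variables.  The
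\emph{size} of a monomial in $S^{\bd}_{m}$ is $m + |\bd|$.  An
\emph{orthant} of dimension $k$, offset $c \in \NN$ and step $q \geq 1$
is a copy of $\NN^{k}$ in which the point $u$ is assigned the size $c +
q|u|$; here $q$ is an integer.

\begin{lemma}
  \label{lem:orthants}
  There is a size-preserving bijection between $\mathcal{M}$ and a
  disjoint union of at most $\nu^{2\nu^{3}}$ orthants, whose dimensions
  are at most $\nu$ and whose offsets and steps are at most
  $\nu^{2\nu^{3}}$.  Each orthant has the form $\NN^{p} \times
  \NN^{p'}$, with step $q$ say, and the monomial attached to $(u,v)$ is
  \[
  \textstyle\prod\limits_{j=1}^{p} z_{\alpha_{j}(v)}^{m_{j} + q u_{j}}
  \, ,
  \]
  where $1 \leq m_{j} \leq q$ and $\alpha_{1}(v), \dotsc,
  \alpha_{p}(v)$ are distinct.  Increasing a coordinate of $v$ by one
  replaces a monomial $\mu$ with $\mu + \beta$ for some $\beta$
  compatible with $\mu$.
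\end{lemma}

\begin{proof}
  For $1 \leq p \leq s$, consider the cone of all $(\alpha_{1}, \dotsc,
  \alpha_{p}) \in \mathbb{R}_{\geq 0}^{pn}$ such that the $\alpha_{j}$
  have the same multidegree.  The hyperplanes $\alpha_{jk} =
  \alpha_{j'k}$ subdivide it into a fan, which we refine to a
  simplicial fan with the same rays.  The sign of $\alpha_{jk} -
  \alpha_{j'k}$ is constant on the relative interior of each cone in
  this fan.  Retain the relatively open cones on which $\alpha_{1}
  >_{\mathrm{lex}} \dotsb >_{\mathrm{lex}} \alpha_{p}$; for $p = 1$,
  these include the zero cone.  A monomial with exactly $p$ distinct
  variables amounts to a lattice point in a retained cone together with
  $p$ positive exponents.

  Every ray is cut out by linear equations with coefficients in $\{0,
  \pm 1\}$.  By Cramer's rule, it is spanned by an integer vector with
  entries at most $(pn-1)!$, and this vector satisfies $1 \leq
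  |\alpha_{1}| \leq \nu^{\nu}$.  Fix a retained cone of dimension $p'
  \leq pn$, and let $q \leq \nu^{\nu^{2}}$ be the product of the
  numbers $|\alpha_{1}|$ over its rays.  After scaling, the rays are
  spanned by integer vectors $\xi_{1}, \dotsc, \xi_{p'}$ that all have
  $|\alpha_{1}| = q$.  Each lattice point in the open cone is uniquely
  of the form $\xi_{0} + \sum_{i} v_{i} \xi_{i}$, where $v \in
  \NN^{p'}$ and $\xi_{0}$ is a lattice point in $\sum_{i} (0,1] \,
  \xi_{i}$.  Each positive exponent is uniquely of the form $m_{j} + q
  u_{j}$ with $1 \leq m_{j} \leq q$ and $u_{j} \in \NN$.  Fixing
  $\xi_{0}$ and $m_{1}, \dotsc, m_{p}$ produces an orthant of dimension
  $p + p' \leq \nu$, step $q$ and offset at most $\nu q$.  Since
  $\xi_{1}, \dotsc, \xi_{p'}$ lie in the closure of the cone, the list
  obtained by repeating the $j$-th component of $\xi_{i}$ exactly
  $m_{j} + qu_{j}$ times is compatible with the monomial at $(u,v)$.

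  It remains to count the orthants.  Each is determined by the monomial
  at its origin, and this monomial is described by $\nu$ integers
  between $0$ and $\nu^{\nu^{2}+1}$.  Hence, there are at most
  $\nu^{(\nu^{2}+2)\nu} \leq \nu^{2\nu^{3}}$ of them.
\end{proof}

We close with the counting argument.  A subset $U$ of a disjoint union
of orthants is an \emph{upper set} if it is closed under increasing
coordinates.  For $u \in \NN^{k}$ and $T \in \NN$, let $u \wedge T$ be
the vector with entries $\min\{u_{i}, T\}$.  The \emph{norm} of a
polynomial is the sum of the absolute values of its coefficients, and
the norm of a quasi-polynomial is the largest norm of its constituents.

\begin{lemma}
  \label{lem:count}
  Let $D$ and $\delta$ be integers with $1 \leq D \leq \nu$ and $\delta
  \geq \nu + 2$.  Let $U$ be an upper set in a disjoint union of at
  most $\delta$ orthants, whose dimensions are at most $\nu$ and whose
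  offsets and steps are at most $\delta$.  Suppose that, for all
  integers $t \geq \delta$, the number of points of size at most $t$
  outside $U$ equals $P(t)$, where $P$ is a polynomial of degree at
  most $D$ and norm at most $\delta$.  If $T =
  \delta^{(2D+1)(10\nu)^{D}}$, then $u \in U$ implies $u \wedge T \in
  U$.
\end{lemma}

\begin{proof}
  For an integer $R \geq \delta$, an \emph{$R$-cell} is a nonempty
  fibre of the map $u \mapsto u \wedge R$ on one of the orthants.  It
  is itself an orthant, whose dimension is the number of coordinates
  that are at least $R$.  Call a cell \emph{mixed} if it meets both $U$
  and the complement of $U$.  It suffices to show that no $T$-cell is
  mixed.

  First take $R = \delta^{2D+1}$.  In one of the orthants, choose $D+1$
  coordinates and consider the points that are supported on them and
  have entries at most $R$.  There are $(R+1)^{D+1}$ such points, and
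  their sizes are at most $\delta + \delta(D+1)R \leq \delta^{2}R$.
  Since $P(\delta^{2}R) \leq \delta(\delta^{2}R)^{D} = R^{D+1}$, one of
  them lies in $U$.  Consequently, every $R$-cell of dimension greater
  than $D$ is contained in $U$.  A cell of dimension zero is never
  mixed, so the lemma follows from $D$ applications of the next claim.

  \emph{If $R \geq \delta$, $1 \leq \tau \leq D$ and all mixed
    $R$-cells have dimension at most $\tau$, then all mixed
    $R^{10\nu}$-cells have dimension at most $\tau - 1$.}

  The number of $R$-cells is at most $\delta(R+1)^{\nu} \leq
  R^{2\nu+1}$.  The offset $c$ of an $R$-cell is at most $\delta +
  \delta\nu R$, so $c + 2 \leq R^{3}$.  If the cell has dimension $a$
  and step $q$, then for $t \geq R^{3}$ the number of its points of
  size at most $t$ is
  \[
  \binom{\lfloor (t-c)/q \rfloor + a}{a} = \prod_{i=1}^{a} \frac{t/q -
    \epsilon(t) + i}{i} \, ,
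  \]
  where $\epsilon$ is periodic with values in $[0, c+1]$.  This is a
  quasi-polynomial with leading term $t^{a}/(a! \, q^{a})$ and norm at
  most $(c+2)^{a} \leq R^{3\nu}$.  Therefore, the counting function of
  any union of $R$-cells has norm at most $K := R^{5\nu+1}$.

  Let $G(t)$ be the number of points of $U$ that lie in mixed $R$-cells
  and have size at most $t$.  The cells not contained in $U$ consist of
  the complement of $U$ together with the points of $U$ in mixed cells.
  Hence, for $t \geq R^{3}$, the function $G(t)$ is the counting
  function of these cells minus $P(t)$.  In particular, it is a
  quasi-polynomial of norm at most $2K$.  On the other hand, the
  intersection of $U$ with a mixed cell contains a translate of that
  cell.  Thus, $G(t) = \gamma t^{\tau} + O(t^{\tau-1})$ as $t \to
  \infty$, where $\gamma$ is the sum of $1/(\tau! \, q^{\tau})$ over
  the mixed cells of dimension $\tau$.  Together, these two
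  descriptions give
  \[
  G(t) \geq \gamma t^{\tau} - 2K t^{\tau-1} \qquad \text{for all $t
    \geq R^{3}$.}
  \]
  Suppose that $t \geq R^{3}$ and some mixed cell of dimension $\tau$
  contains no point of $U$ of size at most $t$.  Counting all the
  points in the other mixed cells and using $\tau! \, q^{\tau} \leq
  R^{2\nu}$, we find that $G(t) \leq (\gamma - R^{-2\nu}) t^{\tau} + K
  t^{\tau-1}$.  It follows that $t \leq 3KR^{2\nu} < R^{10\nu}$.

  Hence, each mixed $R$-cell $Q$ of dimension $\tau$ contains a point
  of $U$ whose coordinates are at most $R^{10\nu}$.  The unique
  $\tau$-dimensional $R^{10\nu}$-cell inside $Q$ lies above this point,
  so it is contained in $U$.  Since every mixed $R^{10\nu}$-cell lies
  in a mixed $R$-cell, the claim follows.
\end{proof}

\section{A Module with Computable Hilbert Function}
\label{sec:module}

In this section, we produce the polynomial $P$ required by
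Lemma~\ref{lem:count}.  For a vector space $W$, we let $\beta *$ act on
$W \otimes S^{\bd}_{m}$ through the second factor.

\begin{proposition}
  \label{pro:module}
  There are a vector space $W$ with $1 \leq \dim W \leq
  (e\nu)^{\nu^{2}}$ and graded submodules $N^{\bd} \subseteq W \otimes
  S^{\bd}$, for $\bd \in \NN^{\ell}$, with the following properties:
  \begin{enumerate}
  \item[(1)] for $0 \neq \theta \in W$ and $f \in S^{\bd}$, we have
    $\theta \otimes f \in N^{\bd}$ if and only if $f \in I^{\bd}$;
  \item[(2)] $\beta * N^{\bd}_{m} \subseteq N^{\bd+\bd'}_{m}$ for every
    list $\beta$ of $m$ exponent vectors of degree $\bd'$;
  \item[(3)] for $t \geq w^{2}$, the sum of $\dim \, (W \otimes S^{\bd}
    / N^{\bd})_{m}$ over all $m \geq 1$ and $\bd \in \NN^{\ell}$ with
    $m + |\bd| \leq t$ is a polynomial $P(t)$ of degree at most $3w$
    and norm at most $(e\nu)^{\nu^{2}}$.
  \end{enumerate}
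\end{proposition}

The construction takes place on a birational model of $X^{r}$.  Choose
a resolution of singularities $\widetilde{X} \to X$.  Given a smooth
projective variety $Y$ with a birational morphism $Y \to
\widetilde{X}^{r}$, let $\pi_{1}, \dotsc, \pi_{r} \colon Y \to X$ be
the projections.  Set $B_{i}^{\bd} := \pi_{i}^{*} \OO_{X}(\bd)$, and
let $E_{\bd}$ be the image of the evaluation map
\[
A_{\bd} \otimes \OO_{Y} \longrightarrow B_{1}^{\bd} \oplus \dotsb
\oplus B_{r}^{\bd} \, .
\]
Let $\mathcal{D} := \{0, \dotsc, w\}^{\ell}$.  We choose $Y$ so that
$E_{\bd}$ is locally free for all $\bd \in \mathcal{D}$.  To do this,
resolve the finitely many rational maps from $\widetilde{X}^{r}$ to
Grassmannians of quotients of $A_{\bd}$ that are defined by evaluation.
The evaluation map then vanishes on the tautological subbundle, and the
induced map on the tautological quotient is injective, because both
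statements hold generically.  Observe that $\dim Y \leq r(n-1) = w-r$.
We write $\be_{1}, \dotsc, \be_{\ell}$ for the standard basis of
$\ZZ^{\ell}$.

\begin{lemma}
  \label{lem:koszul}
  Every $E_{\bd}$ is a globally generated vector bundle of rank at most
  $r$.  If $d_{g} > w$, then $\rank E_{\bd} = \rank E_{\bd - \be_{g}}$
  and the Koszul complex
  \begin{equation} \tag{$\ddagger$}
    0 \to \textstyle\bigwedge^{n_{g}+1} A_{\be_{g}} \otimes E_{\bd -
      (n_{g}+1)\be_{g}} \to \dotsb \to A_{\be_{g}} \otimes E_{\bd -
      \be_{g}} \to E_{\bd} \to 0
  \end{equation}
  is exact.
\end{lemma}

\begin{proof}
  We work near a point of $Y$.  Choose a basis $y_{0}, \dotsc,
  y_{n_{g}}$ of $A_{\be_{g}}$ such that no $\pi_{i}^{*} y_{0}$ vanishes
  at this point.  Each ratio $y_{j}/y_{0}$ acts diagonally on
  $\bigoplus_{i} B_{i}^{\bd}$, so it satisfies a monic equation of
  degree $r$ over $\OO_{Y}$.  If $d_{g} > n_{g}(r-1)$, then every
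  monomial of degree $d_{g}$ in $y_{0}, \dotsc, y_{n_{g}}$ is divisible
  by $y_{0}$ or by some $y_{j}^{r}$.  In this range, multiplication by
  $y_{0}$ is therefore an isomorphism $E_{\bd - \be_{g}} \to E_{\bd}$.
  This proves the statement about ranks and, by induction on $|\bd|$,
  shows that every $E_{\bd}$ is locally free.  The complex $(\ddagger)$
  is the cone of multiplication by $y_{0}$ between two Koszul complexes
  on $y_{1}, \dotsc, y_{n_{g}}$.  When $d_{g} > w$, we have $d_{g} -
  n_{g} > n_{g}(r-1)$, so this map is an isomorphism on every term.
\end{proof}

Consider the line bundles
\[
L := \textstyle\bigotimes\limits_{i=1}^{r} B_{i}^{(1, \dotsc, 1)} \, ,
\qquad \Delta := \bigotimes\limits_{\bd \in \mathcal{D}} \det E_{\bd}
\, , \qquad F := K_{Y} \otimes L^{n} \otimes \Delta^{w} \, .
\]
Both $L$ and $\Delta$ are globally generated, and $L$ is big.  The next
lemma shows that the single twist $F$ suffices for all $\bd$.  Inside
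$\mathcal{D}$, it follows from the arguments for Griffiths' Vanishing
Theorem (see \S7.3 of \cite{PAG}) and for an algebraic form of Skoda's
division theorem \cite{Skoda}.  Outside $\mathcal{D}$, we use a Koszul
complex version of Mumford's theorem on regular sheaves, one degree at
a time; compare the multigraded statement in Theorem~2.1 of
\cite{HeringSchenckSmith}.

\begin{lemma}
  \label{lem:vanishing}
  Let $m \geq 0$, let $\bd_{1}, \dotsc, \bd_{m} \in \NN^{\ell}$ and set
  $G := E_{\bd_{1}} \otimes \dotsb \otimes E_{\bd_{m}}$.  Then:
  \begin{enumerate}
  \item[(1)] $H^{i}(Y, F \otimes G) = 0$ for all $i > 0$;
  \item[(2)] the map $H^{0}(Y, F \otimes G) \otimes A_{\bd} \to
    H^{0}(Y, F \otimes G \otimes E_{\bd})$ is surjective for all $\bd
    \in \NN^{\ell}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove a stronger form of (1): for every nef line bundle $M$, the
  bundle $K_{Y} \otimes L \otimes \Delta^{r} \otimes M \otimes G$ has
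  no higher cohomology.  Suppose first that every $\bd_{j}$ lies in
  $\mathcal{D}$.  The bundle $E := \bigoplus_{\bd \in \mathcal{D}}
  E_{\bd}^{\oplus r}$ is globally generated and $\det E = \Delta^{r}$.
  A tensor power of $E_{\bd}$ is a direct sum of Schur functors with at
  most $r$ rows, and each of these is a direct summand of a tensor
  product of $r$ symmetric powers of $E_{\bd}$.  Hence, $G$ is a direct
  sum of direct summands of $\Sym^{m} E$.  If $\psi \colon Z \to Y$ is
  the bundle of one-dimensional quotients of $E$, then
  \[
  H^{i}(Y, K_{Y} \otimes L \otimes \Delta^{r} \otimes M \otimes
  \Sym^{m} E) = H^{i} \bigl( Z, K_{Z} \otimes \OO_{Z}(m + \rank E)
  \otimes \psi^{*}(L \otimes M) \bigr) \, .
  \]
  The line bundle $\OO_{Z}(m + \rank E) \otimes \psi^{*}(L \otimes M)$
  is a product of nef line bundles, and it is big because
  $\OO_{Z}(1)^{\rank E - 1} \cdot (\psi^{*}L)^{\dim Y} > 0$.  The
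  Kawamata-Viehweg Vanishing Theorem (Theorem~4.3.1 in \cite{PAG})
  shows that these groups vanish for $i > 0$.  In general, we use
  induction on $|\bd_{1}| + \dotsb + |\bd_{m}|$.  If some $\bd_{j}$
  lies outside $\mathcal{D}$, then applying $(\ddagger)$ to the factor
  $E_{\bd_{j}}$ gives a finite left resolution by bundles without
  higher cohomology, and the vanishing follows.

  For (2), suppose first that $\bd \in \mathcal{D}$ and let $\rho :=
  \rank E_{\bd}$.  Some subspace $V \subseteq A_{\bd}$ of dimension at
  most $\rho + \dim Y$ generates $E_{\bd}$.  The Buchsbaum-Rim complex
  (see Appendix~B.2 in \cite{PAG}) is a left resolution of the kernel
  of $V \otimes \OO_{Y} \to E_{\bd}$ by the bundles
  \[
  \textstyle\bigwedge^{\rho+1+j} V \otimes (\Sym^{j} E_{\bd})^{*}
  \otimes (\det E_{\bd})^{-1} \qquad \text{for $0 \leq j < \dim Y$.}
  \]
  Since $E_{\bd}^{*} \cong \bigwedge^{\rho-1} E_{\bd} \otimes (\det
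  E_{\bd})^{-1}$, each of these is a direct sum of direct summands of
  $E_{\bd}^{\otimes j(\rho-1)} \otimes (\det E_{\bd})^{-j-1}$.  As $j+1
  \leq \dim Y \leq w-r$, the line bundle $\Delta^{w-r} \otimes (\det
  E_{\bd})^{-j-1}$ is nef.  By the first paragraph, the terms of the
  resolution have no higher cohomology after tensoring with $F \otimes
  G$.  The same is then true of the kernel, which gives (2).  Finally,
  if $d_{g} > w$, then $(\ddagger)$ and (1) show that
  \[
  H^{0}(Y, F \otimes G \otimes E_{\bd - \be_{g}}) \otimes A_{\be_{g}}
  \longrightarrow H^{0}(Y, F \otimes G \otimes E_{\bd})
  \]
  is surjective, and (2) follows by induction on $|\bd|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:module}]
  Set $W := H^{0}(Y,F)$.  Projecting from the Segre embedding gives a
  finite surjection $X \to \PP^{\dim X}$, and hence a generically
  finite morphism $Y \to (\PP^{\dim X})^{r}$.  Pulling back forms of
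  top degree, we obtain a nonzero section of $K_{Y} \otimes L^{\dim X +
    1}$.  Since $\dim X + 1 \leq n$, it follows that $W \neq 0$.  Let
  $N^{\bd}$ be the kernel of the natural map of $S^{\bd}$-modules
  \[
  W \otimes S^{\bd} \longrightarrow \textstyle\bigoplus\limits_{m \geq
    0} H^{0}(Y, F \otimes \Sym^{m} E_{\bd}) \, .
  \]
  As $\Sym^{m} E_{\bd}$ is a direct summand of $E_{\bd}^{\otimes m}$,
  Lemma~\ref{lem:vanishing} shows that this map is surjective and
  \[
  h(m, \bd) := \dim \, (W \otimes S^{\bd}/N^{\bd})_{m} = \chi(Y, F
  \otimes \Sym^{m} E_{\bd}) \qquad \text{for all $m \geq 0$ and all
    $\bd$.}
  \]

  The bundle $\Sym^{m} E_{\bd}$ is a subsheaf of $\bigoplus_{a}
  B_{1}^{a_{1}\bd} \otimes \dotsb \otimes B_{r}^{a_{r}\bd}$, where the
  sum runs over $a \in \NN^{r}$ with $|a| = m$.  The $a$-th component
  of the image of $\theta \otimes z_{\alpha_{1}} \dotsm z_{\alpha_{m}}$
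  is
  \[
  \theta \cdot \textstyle\sum\limits_{\varphi}
  \prod\limits_{j=1}^{m} \pi_{\varphi(j)}^{*} x^{\alpha_{j}} \, ,
  \]
  where $\varphi$ runs over the maps $\{1, \dotsc, m\} \to \{1, \dotsc,
  r\}$ whose fibres have cardinalities $a_{1}, \dotsc, a_{r}$.  Thus,
  the components of the image of $\theta \otimes f$ are the products of
  $\theta$ with the coefficients of the polynomial in $t_{1}, \dotsc,
  t_{r}$ obtained from $f$ by substituting $\sum_{i} t_{i} \,
  \pi_{i}^{*} x^{\alpha}$ for $z_{\alpha}$.  These coefficients all
  vanish precisely when $f$ vanishes on the secant variety, which
  proves (1).  The section $\sum_{\sigma \in \mathfrak{S}_{m}}
  \prod_{j} \pi_{\varphi(j)}^{*} x^{\beta_{\sigma(j)}}$ depends on
  $\varphi$ only through $a$.  Applying $\beta *$ multiplies the $a$-th
  component by this section, which proves (2).

  For (3), partition $\NN^{\ell}$ into the fibres of $\bd \mapsto \bd
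  \wedge w$.  On each fibre, the rank of $E_{\bd}$ is constant by
  Lemma~\ref{lem:koszul}.  Moreover, $(\ddagger)$ shows that the
  $(n_{g}+1)$-st difference of the Chern character $\ch(E_{\bd})$
  vanishes in each unbounded direction $\be_{g}$ of the fibre.  Hence,
  $\ch(E_{\bd})$ is a polynomial function of $\bd$ on each fibre.  For
  bundles $E$ of a given rank, the splitting principle expresses each
  graded piece of $\ch(\Sym^{m} E)$ as a universal polynomial in $m \in
  \NN$ and the graded pieces of $\ch(E)$.  By the
  Hirzebruch-Riemann-Roch Theorem, $h(m,\bd)$ is a polynomial in
  $(m,\bd)$ when $\bd$ ranges over one fibre.  The contribution of this
  fibre to the sum in (3) is the sum of a polynomial over the lattice
  points in a dilated standard simplex, so it is a polynomial in $t$
  once $t \geq \ell w + 1$.  Since $\ell w + 1 \leq w^{2}$, we obtain
  the polynomial $P$.

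  It remains to establish the estimates.  A general projection from the
  Segre embedding maps $X$ birationally onto a hypersurface $X' \subset
  \PP^{\dim X + 1}$ of degree $e$.  The trace map embeds the direct
  image of $K_{\widetilde{X}}$ in the dualizing sheaf $\OO_{X'}(e -
  \dim X - 2)$.  For $k \geq 0$, birational invariance and the
  K\"unneth formula give
  \[
  h^{0}(Y, K_{Y} \otimes L^{k}) \leq h^{0} \bigl( X', \OO_{X'}(k + e -
  \dim X - 2) \bigr)^{r} \leq (k+e)^{r(\dim X + 1)} \leq (k+e)^{w} \, .
  \]
  For $\bd \in \mathcal{D}$, the line bundle $\det E_{\bd}$ injects
  into a tensor product of some of the $B_{i}^{\bd}$, and hence into
  $L^{w}$.  Therefore $F$ injects into $K_{Y} \otimes L^{b}$, where $b
  := w^{2}(w+1)^{\ell} + n \leq 2w^{n+2}$.  Similarly, $\Sym^{m}
  E_{\bd}$ injects into a direct sum of $(m+1)^{r-1}$ copies of
  $L^{m|\bd|}$.  We conclude that
  \[
  h(m,\bd) \leq (m+1)^{r-1} (m|\bd| + b + e)^{w} \, .
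  \]
  Set $\kappa := (2b+2e+2)^{w}$.  Since $2b+2e+2 \leq 8ew^{n+2} \leq
  e\nu^{n+2}$, we have $\kappa \leq (e\nu)^{\nu^{2}/2}$.  Taking $m =
  0$ gives $\dim W \leq \kappa$.  For $t \geq w^{2}$, the inequality
  $\ell + r \leq w$ yields
  \[
  0 \leq P(t) \leq t^{\ell+1} (2t)^{r-1} (t^{2} + b + e)^{w} \leq
  \kappa \, t^{3w} \, ,
  \]
  so $\deg P \leq 3w$.  Finally, apply Lagrange interpolation at the
  integers $w^{2}, \dotsc, w^{2} + 3w$, all of which are less than
  $\nu^{2}$.  The values of $P$ at these points are at most $\kappa
  \nu^{6w}$ and each Lagrange basis polynomial has norm at most
  $\nu^{6w}$.  Thus, the norm of $P$ is at most $(3w+1) \kappa
  \nu^{12w} \leq (e\nu)^{\nu^{2}}$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:main}

We now apply Lemma~\ref{lem:count} to the initial submodules of the
$N^{\bd}$.  This bounds the exponents in the minimal generators of
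$\init(I^{\bd})$.  The regularity is then read off from the \v{C}ech
complex, as in \cite{Takayama}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $W$, $N^{\bd}$ and $P$ be as in Proposition~\ref{pro:module}, and
  choose a basis $\theta_{1}, \theta_{2}, \dotsc$ of $W$.  Order the
  monomials $\theta_{i} \otimes \mu$ first by the index $i$ and then by
  $\prec$.  We have $\init(N^{\bd}) = \bigoplus_{i} \theta_{i} \otimes
  J_{i}^{\bd}$ for some monomial ideals $J_{i}^{\bd} \subseteq
  S^{\bd}$.  Part (1) of the proposition implies that $J_{1}^{\bd} =
  \init(I^{\bd})$ and that $J_{i}^{\bd} \supseteq \init(I^{\bd})$ for
  all $i$.  Part (2) and Lemma~\ref{lem:shift} imply that $\mu + \beta
  \in J_{i}^{\bd+\bd'}$ whenever $\mu \in J_{i}^{\bd}$ and $\beta$ is a
  list of degree $\bd'$ compatible with $\mu$.

  Take one copy of $\mathcal{M}$ for each $\theta_{i}$ and decompose it
  into orthants as in Lemma~\ref{lem:orthants}.  Let $U$ be the set
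  whose intersection with the $i$-th copy consists of the monomials
  lying in the ideals $J_{i}^{\bd}$.  Increasing a coordinate either
  multiplies a monomial by a power of a variable or adds a compatible
  list to it, so $U$ is an upper set.  By Lemma~\ref{lem:minors}, every
  nonconstant monomial outside $J_{i}^{\bd}$ belongs to $\mathcal{M}$.
  Hence, for $t \geq w^{2}$, the number of points of size at most $t$
  outside $U$ is $P(t)$.  The hypotheses of Lemma~\ref{lem:count} hold
  with
  \[
  D := 3w \qquad \text{and} \qquad \delta := (e\nu)^{3\nu^{3}} \, .
  \]
  Let $T := \delta^{(2D+1)(10\nu)^{D}}$ be the resulting threshold.

  Fix $\bd$ and write $S := S^{\bd}$ and $J := \init(I^{\bd})$.  We
  claim that every exponent in a minimal generator $\mu$ of $J$ is at
  most $M := \delta(T+1)$.  If $\mu$ involves more than $s$ variables,
  then it is squarefree by Lemma~\ref{lem:minors}.  Otherwise, $\mu$
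  corresponds to a point $(u,v)$ of $U$ in the first copy of
  $\mathcal{M}$.  Lemma~\ref{lem:count} gives $(u \wedge T, v \wedge T)
  \in U$, so $(u \wedge T, v) \in U$.  The monomial attached to the
  latter point lies in $J$ and divides $\mu$.  Minimality forces $u = u
  \wedge T$, and the claim follows.

  Now consider the \v{C}ech complex of $S/J$ on the variables
  $z_{\alpha}$, with its fine grading.  Its $i$-th term is the direct
  sum of the localizations $(S/J)_{z_{\Gamma}}$, where $z_{\Gamma}$ is
  the product of a set $\Gamma$ of $i$ variables.  Such a localization
  is nonzero in degree $a = (a_{\alpha})$ exactly when $z^{a}
  z_{\Gamma}^{k}$ is a monomial of $S$ outside $J$ for $k \gg 0$.  If
  $a_{\alpha} \geq M$, this condition is unaffected by increasing
  $a_{\alpha}$.  In that case, every power of $z_{\alpha}$ is injective
  on the local cohomology $H^{i}_{\mathfrak{m}}(S/J)_{a}$ with support
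  in the irrelevant ideal $\mathfrak{m}$, so this group is zero.  Thus,
  $H^{i}_{\mathfrak{m}}(S/J)_{a} \neq 0$ implies that $a_{\alpha} \leq
  M-1$ for all $\alpha$.  By Lemma~\ref{lem:minors}, it also implies
  that $i \leq s$ and that at most $s$ entries of $a$ are positive.
  Therefore $|a| + i \leq sM$, and
  \[
  \reg J \leq sM + 1 \leq T^{2} = (e\nu)^{6\nu^{3}(6w+1)(10\nu)^{3w}}
  \, .
  \]
  Using $e\nu \leq (2e)^{\nu}$, $6w+1 \leq \nu$, $10 \leq \nu$ and $w
  \geq 2$, we obtain
  \[
  \reg J \leq (2e)^{\nu^{6+6w}} \leq (2e)^{\nu^{9w}} =
  (2e)^{(8r)^{9rn^{2}}} \, .
  \]
  The remaining assertions hold because $\reg I^{\bd} \leq \reg J$ and
  the minimal generators of $J$ have degree at most $\reg J$.
\end{proof}

\section{Applications to Segre-Veronese Varieties}
\label{sec:apps}

In this section, $X$ is the whole product of projective spaces, and we
remove the dependence on the dimensions of the factors.  Write $V_{g}
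:= A_{\be_{g}}$, so that $A_{\bd} = \bigotimes_{g} \Sym^{d_{g}} V_{g}$.
The following reduction is taken from \S3 of \cite{SamII}, where it is
written out for $\ell = 1$.

\begin{lemma}
  \label{lem:inherit}
  Fix $\bd$, $i$ and $j$.  If $\Tor_{i}^{S^{\bd}}(S^{\bd}/I^{\bd},
  \Bbbk)_{j}$ vanishes when every $V_{g}$ has dimension $r+i$, then it
  vanishes for all $V_{1}, \dotsc, V_{\ell}$.
\end{lemma}

\begin{proof}
  The space $(S^{\bd}/I^{\bd})_{m}$ is the image of the natural map
  \[
  \Sym^{m} A_{\bd} \longrightarrow \textstyle\bigoplus\limits_{a \in
    \NN^{r}, \, |a| = m} A_{a_{1}\bd} \otimes \dotsb \otimes
  A_{a_{r}\bd} \, .
  \]
  It is therefore a polynomial functor of $V_{1}, \dotsc, V_{\ell}$.
  By Pieri's rule, the Schur functors of $V_{g}$ that occur in it have
  at most $r$ rows.  The Koszul complex exhibits the given $\Tor$ group
  as a functorial subquotient of $\bigwedge^{i} A_{\bd} \otimes
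  (S^{\bd}/I^{\bd})_{j-i}$, so its Schur functors have at most $r+i$
  rows.  None of these vanishes on a vector space of dimension $r+i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:veronese}]
  By Lemma~\ref{lem:inherit} with $\ell = i = 1$, we may assume that $X
  = \PP^{r}$.  Now apply Theorem~\ref{thm:main} with $n = r+1$ and $e =
  1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:segre}]
  By Lemma~\ref{lem:inherit}, we may assume that $n = \ell(r+i)$.  The
  degree $e$ of the Segre variety is a multinomial coefficient, so $2e
  \leq 2\ell^{n} \leq 2^{n^{2}}$.  Theorem~\ref{thm:main} shows that
  the $i$-th $\Tor$ module is concentrated in degrees at most
  \[
  \reg I^{\bd} + i - 1 \leq 2^{n^{2}(8r)^{9rn^{2}}} + n \leq
  2^{(8r)^{10rn^{2}}} \, . \qedhere
  \]
\end{proof}

We finish by returning to arbitrary $X$.  Although we have not tried to
optimize the constants, the general shape of the bound in
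Theorem~\ref{thm:main} is forced already by the case $r = 1$.

\begin{example}
  \label{exa:prime}
  For each $k \geq 1$, \cite{McCulloughPeeva} constructs a homogeneous
  prime ideal in $O(k)$ variables that has degree $2^{O(k)}$ and a
  minimal generator of degree greater than $2^{2^{k-1}}$.  If $X$ is
  the corresponding variety and $\ell = r = d_{1} = 1$, then $I^{\bd}$
  is this ideal.  Hence, the bound in Theorem~\ref{thm:main} cannot be
  replaced by $(2e)^{f(r,n)}$ for any polynomial $f$.
\end{example}

\raggedright
\end{document}
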